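\documentclass[reqno,twoside,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{Remark}{Remark}[section]
\newtheorem{Definition}[Remark]{Definition}
\newtheorem{Fact}[Remark]{Fact}
\newtheorem{Lemma}[Remark]{Lemma}
\newtheorem{Proposition}[Remark]{Proposition}
\newtheorem{Theorem}[Remark]{Theorem}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\numberwithin{equation}{section}

\begin{document}

\title[The Lavrentiev gap for hyperbolic discs]{The Lavrentiev gap for the bending energy of hyperbolic discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the least bending energy of an isometric immersion into $\bR^3$ of a hyperbolic disc grows with its radius $R$. Among immersions of class $W^{2,2}$ it is of order $e^R$. Among immersions of class $C^2$, and more generally among those with an unbranched asymptotic net, it equals $e^{2R}$ up to powers of $R$. Hence the Lavrentiev phenomenon occurs on every large disc. Moreover, we show that every minimiser has at least $ce^R$ singular points, spread over the disc. We also find the exact exponential rate for the largest principal curvature of smooth immersions.
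\end{abstract}

\maketitle

\section{Introduction}

In this paper we consider the variational problem
\begin{equation}\label{eq:problem}
\left\{
\begin{array}{l}
\text{minimise }\ \displaystyle E(f)=\int_{B_R}|S_f|^2\,dA,\\[10pt]
f\in W^{2,2}(B_R,\bR^3)\ \text{ is an isometric immersion},
\end{array}\right.
\end{equation}
where $B_R$ is a disc of radius $R$ in the hyperbolic plane $\bH^2$ and $S_f$ is the shape operator of $f$. This is the basic model of a free, thin elastic sheet of constant negative curvature. Lewicka and Pakzad \cite{LP} derived it from three-dimensional elasticity.

By the theorems of Hilbert \cite{Hil} and Efimov \cite{Ef}, the whole plane $\bH^2$ has no isometric immersion into $\bR^3$ of class $C^2$. Every disc $B_R$, however, has analytic ones. The class in \eqref{eq:problem} also contains surfaces with branch points, that is, points at which six or more asymptotic curves end. Such singularities go back to Rozendorn \cite{Roz}, see also Kirchheim \cite{Kir}. It is natural to ask whether they lower the energy, or whether the problem can be restricted to smooth surfaces. If the two infima differ, one speaks of the Lavrentiev phenomenon.

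This question has been studied in a series of papers. Gemmer and Venkataramani \cite{GV} found numerically that the curvature of smooth immersions grows exponentially with $R$, and that a branch point at the centre lowers the energy. Gemmer, Sharon, Shearman and Venkataramani \cite{GSSV} proposed repeated branching as the cause of the frilled edges of leaves and torn plastic. Shearman and Venkataramani \cite{SV} argued that distributed branch points are energetically preferred on all large discs. Their evidence was numerical and heuristic, and it suggested a maximal curvature of order $e^{c\sqrt R}$.

Two kinds of rigorous results are known. First, surfaces with branch points cannot be approximated by smooth ones, see \cite{SV} and the work of Derfner, Kupferman and Maor \cite{DKM}. This does not compare the infima. Second, the recent paper \cite{Peak} bounds the largest principal curvature of a $C^2$ immersion from below by an exponential with some rate $\alpha>0$. This does not compare them either, because the bound is attained at a single point and the area of $B_R$ is itself exponential in $R$.

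Our aim is to settle the question. We prove that
\[
\min_{W^{2,2}}E=e^{R+O(1)},\qquad \inf_{C^2}E=e^{2R+O(\log R)},
\]
and that the singular points of a minimiser are distributed throughout the disc. We also show that the optimal rate $\alpha$ is $1$.

The lower bound rests on one observation. The classical formula of Hazzidakis \cite{Haz} implies that the area $H(u,v)$ of a centred asymptotic rectangle satisfies $H_{uv}\geq|\sin H|$, however the angle of the net oscillates. For the upper bound we use the surgery of \cite{GSSV} and \cite{SV}, which divides a sector into three. We combine it with a rule for placing the branch points that keeps all angles between two fixed constants.

The remaining sections are arranged as follows.

In Section \ref{sec:prelim} we define regular and singular points of an immersion and describe the asymptotic net. We also recall a family of surfaces of revolution.

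Section \ref{sec:main} contains the main results, Theorem \ref{thm:gap} on the energy gap and Theorem \ref{thm:distr} on the singular set. In Lemma \ref{lem:decay} we estimate solutions of the sine-Gordon equation, and in Theorem \ref{thm:local} we deduce a sharp local lower bound for the curvature. In Lemma \ref{lem:stair} and Proposition \ref{prop:upper} we construct the competitors with branch points.

In Section \ref{sec:ill} we apply the results to some classes of surfaces. Section \ref{sec:app} is an appendix on surface theory in low regularity.

\subsection{Notation}
We denote by $B_\rho(x)$ the open disc in $\bH^2$ with centre $x$ and radius $\rho$, and by $|U|$ the hyperbolic area of a set $U$. Thus $e^\rho\leq|B_\rho|\leq\pi e^\rho$ for $\rho\geq1$. The rotation by $\pi/2$ in the tangent planes is denoted by $J$.

The symbol $\cI_R$ stands for the set of isometric immersions $f\in W^{2,2}(B_R,\bR^3)$. For $f\in\cI_R$ we write $N$ for the unit normal and define $S=S_f$ by $dN=df\circ S$. We use the Hilbert--Schmidt norm of $S$ and put $E_\infty(f)=\operatorname{ess\,sup}|S_f|$. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

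\section{Preliminaries}\label{sec:prelim}

Every $f\in\cI_R$ satisfies $\det S=-1$ almost everywhere, see Section \ref{sec:app}. Therefore
\begin{equation}\label{eq:trivial}
|S|^2\geq2,\qquad E(f)\geq 2|B_R|.
\end{equation}

\subsection{Regular and singular points}

\begin{Definition}\label{def:reg}
A point of $B_R$ is regular for $f\in\cI_R$ if it has a neighbourhood on which $N$ is Lipschitz and which carries a bi-Lipschitz chart $(u,v)$ such that almost everywhere
\begin{equation}\label{eq:net}
|f_u|=|f_v|=1,\qquad N_u=N\times f_u,\qquad N_v=-N\times f_v.
\end{equation}
We call such a chart asymptotic. The other points are singular, and we denote the set of them by $\Sigma(f)$.
\end{Definition}

If $f$ is of class $C^2$ near a point, then it has an asymptotic chart of class $C^1$ there. This is a theorem of Hartman and Wintner \cite{HW}, see also Section 3.1 of \cite{SV}. In particular, $\Sigma(f)=\emptyset$ for $f\in C^2$.

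Definition \ref{def:reg} also allows jumps of $S$ along asymptotic curves. For the piecewise smooth surfaces of \cite{GV} and \cite{SV}, the points of the lines of inflection are regular and only the branch points are singular.

Changing the sign of $v$ if necessary, we may assume that the chart is positively oriented. Let $\omega\in(0,\pi)$ be the angle between $f_u$ and $f_v$. The metric and the area form are
\begin{equation}\label{eq:metric}
du^2+2\cos\omega\,du\,dv+dv^2,\qquad dA=\sin\omega\,du\,dv.
\end{equation}
By \eqref{eq:net} we have $S\partial_u=J\partial_u$ and $S\partial_v=-J\partial_v$. Hence the principal curvatures have absolute values $\tan\frac\omega2$ and $\cot\frac\omega2$, and
\begin{equation}\label{eq:Snorm}
\frac{1}{\sin\omega}\leq|S|\leq\frac{2}{\sin\omega}.
\end{equation}
Moreover, by Fact \ref{fact:sg}, in the sense of distributions
\begin{equation}\label{eq:sg}
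\omega_{uv}=\sin\omega.
\end{equation}

\subsection{Squares of the asymptotic net}\label{subsec:squares}

The vectors $\partial_u$ and $\partial_v$ are determined by $S$ up to sign. So a transition map between asymptotic charts has a diagonal Jacobi matrix with entries $\pm1$. Being injective, it is locally of the form $(\pm u+u_0,\pm v+v_0)$. Consequently the measure $dm=du\,dv=dA/\sin\omega$ is well defined on the set of regular points.

Suppose that $B_\rho(y)\subset B_R\setminus\Sigma(f)$. Since this disc is simply connected, the asymptotic charts combine into a local homeomorphism $\Phi\colon B_\rho(y)\to\bR^2$ with $\Phi(y)=0$. By \eqref{eq:metric}, a lift of the segment from $0$ to $(u,v)$ has length at most $|u|+|v|$. If $2L<\rho$, all such segments in $[-L,L]^2$ can therefore be lifted from $y$. We obtain a continuous right inverse of $\Phi$ on $[-L,L]^2$, and $\omega$ solves \eqref{eq:sg} on this square.

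For $\rho>2$ we denote by $Q(y)$ the image of $[-1,1]^2$ under this inverse. Then $m(Q(y))=4$ and $Q(y)$ lies within distance $2$ of $y$. Reversing a segment, we see that $y'\in Q(y)$ if and only if $y\in Q(y')$, whenever both squares are defined.

\subsection{Surfaces of revolution}\label{subsec:rev}

Write the metric of $\bH^2$ as $dt^2+\cosh^2t\,dx^2$, with the centre of $B_R$ at the origin. Then $B_R\subset\{|t|<R,\ |x|<R\}$. For $\varepsilon=\frac12e^{-R}$ put
\[
f(t,x)=\Big(\varepsilon\cosh t\cos\frac x\varepsilon,\ \varepsilon\cosh t\sin\frac x\varepsilon,\ \int_0^t\sqrt{1-\varepsilon^2\sinh^2\tau}\,d\tau\Big).
\]
This is an analytic isometric immersion of $B_R$, of the hyperboloid type considered in \cite{GV}. Its principal curvatures are $\kappa$ and $-1/\kappa$, where
\[
\kappa=\frac{\sqrt{1-\varepsilon^2\sinh^2t}}{\varepsilon\cosh t}\geq1.
\]
Thus $|S|\leq4e^R/\cosh t$. Since $dA=\cosh t\,dt\,dx$, we obtain
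\begin{equation}\label{eq:rev}
E_\infty(f)\leq4e^R,\qquad E(f)\leq CRe^{2R}.
\end{equation}

\section{Main Results}\label{sec:main}

\begin{Theorem}\label{thm:gap}
Let $R\geq6$.
\begin{enumerate}[(i)]
\item The problem \eqref{eq:problem} has a minimiser, and $2e^R\leq\min_{\cI_R}E\leq Ce^R$. Moreover, $\inf_{\cI_R}E_\infty\leq C$.
\item If $f\in\cI_R$ and $\Sigma(f)=\emptyset$, in particular if $f\in C^2$, then
\[
E(f)\geq cR^{-C}e^{2R},\qquad E_\infty(f)\geq cR^{-C}e^{R}.
\]
\item There is an analytic $f\in\cI_R$ with $E(f)\leq CRe^{2R}$ and $E_\infty(f)\leq4e^R$.
\end{enumerate}
In particular, for all sufficiently large $R$ the infimum of $E$ over $\cI_R\cap C^2$ is strictly greater than its minimum over $\cI_R$.
\end{Theorem}

To describe the singular set, for $f\in\cI_R$ and $\rho<R$ we put
\[
G_\rho(f)=\{x\in B_{R-\rho}\colon B_\rho(x)\cap\Sigma(f)=\emptyset\}.
\]

\begin{Theorem}\label{thm:distr}
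For every $f\in\cI_R$ and $6\leq\rho\leq R-1$ we have
\begin{equation}\label{eq:distr}
|G_\rho(f)|\leq C\rho^Ce^{-2\rho}E(f).
\end{equation}
If $f$ is a minimiser of \eqref{eq:problem}, then
\[
|G_\rho(f)|\leq C\rho^Ce^{-\rho}\,|B_{R-\rho}|,
\]
and for large $R$ the set $\Sigma(f)$ contains at least $ce^R$ points at mutual distances at least $1$.
\end{Theorem}

We prove these theorems in Subsection \ref{subsec:proofs}, after establishing the two estimates on which they rest.

\subsection{Immersions without singular points}

For $L\geq1$ let $\sigma(L)$ be the supremum of
\[
\iint_{[-1,1]^2}\sin\omega\,du\,dv
\]
over all measurable $\omega\colon[-L,L]^2\to[0,\pi]$ which solve \eqref{eq:sg} in the sense of distributions. The function $\sigma$ is non-increasing and $\sigma\leq4$.

\begin{Lemma}\label{lem:decay}
For every $L\geq1$ we have $\sigma(L)\leq CL^Ce^{-2L}$.
\end{Lemma}

\begin{proof}
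Fix a solution $\omega$ on $[-L,L]^2$. For $0\leq u,v\leq L$ put
\[
H(u,v)=\int_{-u}^u\int_{-v}^v\sin\omega.
\]
By \eqref{eq:sg}, $\omega-\int_0^u\int_0^v\sin\omega$ is the sum of a function of $u$ and a function of $v$. Hence, for almost every $(u,v)$,
\[
H(u,v)=\omega(u,v)-\omega(-u,v)-\omega(u,-v)+\omega(-u,-v).
\]
In particular $H\leq2\pi$. On the other hand, $H_{uv}$ is the sum of the values of $\sin\omega$ at the same four points. Since $|\sin(x+y)|\leq|\sin x|+|\sin y|$, we obtain
\begin{equation}\label{eq:key}
H_{uv}\geq|\sin H|.
\end{equation}
Note also that $H$ is non-decreasing in each variable, vanishes on the axes and satisfies $H_v\leq4u$.

We first show that $\sigma(L)\to0$. Suppose that $H(1,1)\geq\delta$, where $0<\delta\leq1$. For $u\geq1$ we have
\[
\int_0^1|\sin H(u,v)|\,dv\geq\frac1{4u}\int_0^1|\sin H|\,H_v\,dv\geq\frac{1-\cos\delta}{4u}.
\]
By \eqref{eq:key}, $2\pi\geq H(L,1)\geq\frac14(1-\cos\delta)\log L$. This bounds $L$ in terms of $\delta$, as claimed.

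Next, let $\ell\geq2$ be an integer, $d\geq1$ and $L\geq d+\ell-1$. Assume that $\ell^2\sigma(d)\leq\delta\leq1$. The square $[-\ell,\ell]^2$ is the union of $\ell^2$ squares of side $2$, and each of them is concentric with a square of side $2d$ contained in $[-L,L]^2$. Therefore
\[
H(\ell,\ell)\leq\ell^2\sigma(d)\leq\delta.
\]
Put $\lambda=\sin\delta/\delta$. By \eqref{eq:key}, for $1\leq u,v\leq\ell$,
\[
H(u,v)\geq H(1,1)+\lambda\int_1^u\int_1^vH.
\]
Iterating, we get $H(\ell,\ell)\geq H(1,1)\,I_0\big(2\sqrt\lambda(\ell-1)\big)$, where $I_0(2x)=\sum_{k\geq0}x^{2k}/(k!)^2$. Thus
\begin{equation}\label{eq:rec}
\sigma(d+\ell-1)\leq\frac{\ell^2\sigma(d)}{I_0\big(2\sqrt\lambda(\ell-1)\big)}.
\end{equation}
Recall that $I_0(x)\geq ce^x/\sqrt x$ for $x\geq1$.

We apply \eqref{eq:rec} twice. First take $\delta=1$ and fix $\ell$ so large that the denominator exceeds $2\ell^2$. Since $\sigma(d)\to0$, we obtain $\sigma(d+\ell-1)\leq\sigma(d)/2$ for all large $d$. Hence $\sigma(d)\leq Ce^{-cd}$.

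Now let $L$ be large. Choose $d\leq C\log L$ with $\sigma(d)\leq L^{-3}$, and put $\ell=\lfloor L-d\rfloor$ and $\delta=1/L$. Then $\lambda\geq1-L^{-2}$, and \eqref{eq:rec} gives
\[
\sigma(L)\leq Ce^{-2L+2d}\leq CL^Ce^{-2L}.\qedhere
\]
\end{proof}

\begin{Theorem}\label{thm:local}
Let $f\in\cI_R$, $\rho\geq6$ and $B_\rho(x)\subset B_R\setminus\Sigma(f)$. Then
\[
\int_{B_3(x)}|S|\,dA\geq c\rho^{-C}e^{\rho},\qquad\int_{B_3(x)}|S|^2\,dA\geq c\rho^{-C}e^{2\rho}.
\]
\end{Theorem}

\begin{proof}
Put $L=(\rho-4)/2$. For $y\in B_3(x)$ the disc $B_{\rho-3}(y)$ consists of regular points. By Subsection \ref{subsec:squares} and \eqref{eq:metric}, we have $|Q(y)|\leq\sigma(L)$.

If $y'\in B_1(x)$, then $Q(y')\subset B_3(x)$. Using the symmetry of the relation $y\in Q(y')$ and Fubini's theorem, we obtain
\[
4|B_1|=\int_{B_1(x)}m(Q(y'))\,dA(y')\leq\int_{B_3(x)}|Q(y)|\,dm(y)\leq\sigma(L)\,m(B_3(x)).
\]
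By \eqref{eq:Snorm}, $m(B_3(x))\leq\int_{B_3(x)}|S|\,dA$. The first inequality now follows from Lemma \ref{lem:decay}, and the second from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Immersions with branch points}

We construct solutions of \eqref{eq:sg} on sectors, cut each of them along a staircase before the angle becomes large, and attach new sectors with smaller angles. Every cut creates jumps of $\omega$ which persist along asymptotic curves. The difficulty is to prevent these jumps from accumulating.

Fix the constants
\[
K=13e^{18},\qquad M=49K,\qquad W=2M+3,\qquad\theta=\pi/n,
\]
where $n>3W$ is an integer. We write $\omega=\theta w$. Choose a smooth function $s$ on $[0,\infty)$ such that $s(w)=\sin(\theta w)/\theta$ for $w\leq W$ and $\frac12\leq s'\leq1$ everywhere. Then $w/2\leq s(w)\leq w$. As long as $w\leq W$, the equation \eqref{eq:sg} reads $w_{uv}=s(w)$.

\begin{Definition}\label{def:profile}
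A profile is a function $\varphi$ on an interval $[0,a]$, $a>0$, of one of the following two types.
\begin{enumerate}
\item[(P1)] $\varphi$ is smooth, $\varphi\geq1$ and $\varphi(a)-1\in[7,M]$.
\item[(P2)] There are $a'\in(0,a)$, $h\in[7,M]$ and $\beta\in[1,3]$ such that $\varphi$ is smooth on $[0,a']$ and on $[a',a]$, with
\[
\varphi(0)=h-1,\quad\varphi(a'-)=h+\beta,\quad\varphi(a'+)=\beta,\quad\varphi(a)=8,
\]
and $\varphi'(a'+)\leq\varphi'(a'-)$.
\end{enumerate}
In both cases we require $\varphi'>0$ and $0\leq\varphi''\leq(\varphi')^2$ on the intervals of smoothness.

Profiles $\varphi$ on $[0,a]$ and $\psi$ on $[0,b]$ form an admissible pair if
\begin{equation}\label{eq:adm}
\varphi'(a)\geq\int_0^bs(\psi),\qquad\psi'(b)\geq\int_0^as(\varphi).
\end{equation}
\end{Definition}

Note that every profile takes values in $[1,M+3]$. With an admissible pair we associate the sector $\Omega=\Omega_1\cup\Omega_2\cup\Omega_3$, where
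\[
\Omega_1=[0,a]\times[b,\infty),\quad\Omega_2=[a,\infty)\times[0,b],\quad\Omega_3=[a,\infty)\times[b,\infty).
\]
Its boundary consists of the $v$-ray $\{0\}\times[b,\infty)$, the edges $[0,a]\times\{b\}$ and $\{a\}\times[0,b]$, and the $u$-ray $[a,\infty)\times\{0\}$.

Put $w_0=\varphi(u)$ on $\Omega_1$, $w_0=\psi(v)$ on $\Omega_2$ and $w_0=1$ on $\Omega_3$. Let $w$ be the solution of the Volterra equation
\begin{equation}\label{eq:volterra}
w(u,v)=w_0(u,v)+\iint_{\Omega\cap([0,u]\times[0,v])}s(w).
\end{equation}
It exists on all of $\Omega$, because $s$ is Lipschitz. We also allow the plain sector, for which $a=b=0$, $\Omega=\Omega_3$ and $w_0=1$.

The function $w$ satisfies $w\geq1$ and is constant on each ray. It is smooth, up to the boundary, on the rectangles into which $\Omega$ is divided by at most four jump lines. When we cross the vertical line $u=a$, $v>b$ to the right, $w$ drops by the constant $\varphi(a)-1$. In the case (P2) it also drops by $h$ on the line $u=a'$. The horizontal jump lines are determined by $\psi$ in the same way.

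We shall use the following properties, together with those obtained by exchanging $u$ and $v$.
\begin{enumerate}
\item[(W1)] For $v>b$ and $u>0$, the function $w$ increases with $v$ and tends to $\infty$. Between the vertical jump lines it increases with $u$. If $u'<u$, then $w(u,v)-w(u',v)$ increases with $v$ and tends to $\infty$.
\item[(W2)] We have $0\leq w_{uu}\leq w_u^2$ off the vertical jump lines.
\item[(W3)] On a vertical jump line, the right limit of $w_u$ does not exceed the left limit.
\end{enumerate}
The property (W1) is immediate from \eqref{eq:volterra}. The inequalities in (W2) hold on the lower boundary of $\Omega$, and they persist upwards because
\[
0\leq(w_{uu})_v=s'(w)w_u\leq w_u\leq2s(w)w_u=(w_u^2)_v.
\]
Finally, (W3) holds at $v=b$ by (P2) and \eqref{eq:adm}. It persists because $w_{uv}=s(w)$ is smaller on the right side of the line.

\begin{Lemma}\label{lem:stair}
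In every sector there are interior points $p_i=(u_i,v_i)$, not lying on jump lines, and labels $\mu_i,\nu_i\in[7,M]$, $i\in\bZ$, with the following properties.
\begin{enumerate}[(i)]
\item The sequence $u_i$ decreases from $\infty$ to $0$, the sequence $v_i$ increases from $0$ to $\infty$, and $p_0\in\Omega_3$.
\item If $q_i=(u_i,v_{i+1})$, then
\[
w(p_i)=\mu_i+\nu_i-1,\qquad w(q_i)=\mu_{i+1}+\nu_i+1.
\]
\item The functions
\begin{align*}
\varphi_i(u)&=w(u_{i+1}+u,\,v_{i+1})-\mu_{i+1},&&0\leq u\leq u_i-u_{i+1},\\
\psi_i(v)&=w(u_i,\,v_i+v)-\nu_i,&&0\leq v\leq v_{i+1}-v_i,
\end{align*}
form an admissible pair.
\item $w(p_i)-w_0(p_i)\geq3$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For the plain sector let $p_0$ be any point with $w(p_0)=13$. Otherwise choose, by continuity, a point $p_0\in\Omega_3$ such that
\[
w(p_0)=13,\qquad w(a+,v_0)=w(u_0,b+).
\]
By \eqref{eq:volterra}, $13>2w(a+,v_0)-1$, so this common value is less than $7$. Put $\mu_0=\nu_0=7$. We construct $p_i$ for $i>0$. The points with $i<0$ are obtained by exchanging the roles of $u,\mu$ and $v,\nu$.

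Suppose that $p_i$ is given. An \emph{ordinary step} goes up from $p_i$ to the point $q_i$ at which $w=\mu_i+\nu_i+1$. It then goes left to the point $p_{i+1}$ at which $w=\mu_i+\nu_i-1$, and it keeps the labels. If there is no jump line to the left of $p_i$, we make an ordinary step. This is possible by (W1), since the value of $w$ on the $v$-ray is less than $w(p_i)$.

Assume now that there is a jump line to the left of $p_i$. Let $u=\bar u$ be the nearest one and let $k$ be the size of the jump. We shall see that in this situation $\mu_i=\nu_i=7$. Put
\[
y(v)=w(\bar u+,v),\qquad r(v)=w(u_i,v)-y(v).
\]
Let $v_{i+1}$ be the least $v>v_i$ such that $w(u_i,v)\geq15$ and $r(v)\geq5$. Then $w(q_i)=15$ or $r(v_{i+1})=5$.

If $y(v_{i+1})<8$, then $r(v_{i+1})>7$ and so $w(q_i)=15$. In this case we complete an ordinary step, and $p_{i+1}$ still lies to the right of the jump line.

If $y(v_{i+1})\geq8$, we make a \emph{crossing step}. We put
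\[
\mu_{i+1}=w(q_i)-8,\qquad\nu_{i+1}=k,\qquad\beta'=8-r(v_{i+1}).
\]
Then $\mu_{i+1}\geq7$ and $\beta'\in[1,3]$. At the height $v_{i+1}$, the right and left limits of $w$ on the jump line are $\mu_{i+1}+\beta'$ and $\mu_{i+1}+\beta'+k$. We go left from $q_i$ across the line, to the point $p_{i+1}$ at which $w=\mu_{i+1}+k-1$. Beyond the line, $w$ has to decrease by $\beta'+1\leq4$.

We have to check that $p_{i+1}$ is reached before the next jump line or the ray, and that $\mu_{i+1}\leq M$. There are two cases.

\begin{enumerate}
\item Suppose that $\bar u=a$, so that $k=\varphi(a)-1$. We have $y(v_i)<8$, by the choice of $p_0$ or by the preceding step. Hence $r(v_i)>5$, $w(q_i)=15$ and $\mu_{i+1}=7$.

If $\varphi$ is of type (P1), the point $p_{i+1}$ exists because $k+6>\varphi(0)$. If $\varphi$ is of type (P2), then $k=7$ and, by (W1), $w(\cdot,v_{i+1})$ increases on $(a',a)$ by at least $8-\beta\geq5$. Therefore $u_{i+1}\in(a',a)$, the labels are again $7,7$, and
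\begin{equation}\label{eq:margin}
w(p_{i+1})-w(a'+,v_{i+1})\geq1.
\end{equation}

\item Suppose that $\bar u=a'$, so that $k=h$. The point $p_{i+1}$ exists because $\mu_{i+1}+h-1>\varphi(0)$. If $w(q_i)=15$, then $\mu_{i+1}=7$.

Otherwise $r<5$ on $[v_i,v_{i+1})$. Then the preceding step was not an ordinary one, so \eqref{eq:margin} gives $r(v_i)\geq1$ and $y(v_i)\leq12$. At the height $v_i$, the function $w$ increases by $y(v_i)+1\leq13$ on $(0,a')$, and by $r(v_i)\in[1,5]$ on $(a',u_i)$.

Let $\gamma=w_u(a'-,v_i)$. By (W2) we have $0\leq(\log w_u)_u\leq w_u$. Together with (W3) this gives, at the height $v_i$,
\[
w_u\geq e^{-13}\gamma\ \text{ on }(0,a'),\qquad w_u\leq e^5\gamma\ \text{ on }(a',u_i).
\]
Hence $a'\leq13e^{13}/\gamma$ and $u_i-a'\geq e^{-5}/\gamma$, so that $a'\leq K(u_i-a')$.

By \eqref{eq:volterra}, for $v\geq v_i$,
\[
y'=\int_0^{a'}s(w)\,du\leq a'(y+M),\qquad r'=\int_{a'}^{u_i}s(w)\,du\geq\tfrac12(u_i-a')\,y.
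\]
Thus $yy'/(y+M)\leq2Kr'$. Since $r$ increases by at most $4$ on $[v_i,v_{i+1}]$, we get
\[
\int_{y(v_i)}^{y(v_{i+1})}\frac{x\,dx}{x+M}\leq8K.
\]
If $y(v_{i+1})\geq M$, the left side would be at least $M/6>8K$. Therefore $\mu_{i+1}=y(v_{i+1})-3<M$.
\end{enumerate}

The construction is thus well defined and (ii) holds. On each vertical edge $w$ increases by at least $2$, and $w_v$ is bounded on bounded sets. Hence $v_i\to\infty$. By (W1), every vertical jump line is crossed and $u_i\to0$. This proves (i).

By (ii), $\psi_i$ increases from $\mu_i-1$ to $\mu_{i+1}+1$. For $i\geq0$ it has no jump, since $v_i>b$. In an ordinary step $\varphi_i$ increases from $\nu_i-1$ to $\nu_i+1$. In a crossing step it increases from $k-1$ to $k+\beta'$, drops to $\beta'$ and increases to $8$. By (W1)--(W3), both functions are profiles. Moreover,
\[
w_u(q_i)\geq\int_{v_i}^{v_{i+1}}s(w(u_i,v))\,dv\geq\int s(\psi_i),
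\]
and in the same way $w_v(q_i)\geq\int s(\varphi_i)$. This proves (iii).

Finally, if $p_i\in\Omega_3$, then $w(p_i)-w_0(p_i)=12$. Let $p_i\in\Omega_1$, and let $k$ be the size of the last jump crossed. Then $w(p_i)\geq k+6$, while $w_0(p_i)\leq k+3$ by Definition \ref{def:profile}. This proves (iv).
\end{proof}

We now glue the sectors together.

\begin{Proposition}\label{prop:upper}
For every $R>0$ there is $f\in\cI_R$ with $E_\infty(f)\leq2/\sin\theta$.
\end{Proposition}

\begin{proof}
From each sector we keep only the part below its staircase,
\[
\Omega^-=\Omega\cap\bigcup_{i\in\bZ}[0,u_i]\times[0,v_{i+1}].
\]
It contains a neighbourhood in $\Omega$ of the boundary of $\Omega$. On the staircase $w\leq2M+3=W$, by Lemma \ref{lem:stair}(iii). Moving up in $\Omega_1\cup\Omega_3$ and to the right in $\Omega_2$, we see that $1\leq w\leq W$ on $\Omega^-$.

We put $\omega=\theta w\in[\theta,\pi/3]$ and equip the smooth parts of $\Omega^-$ with the metric \eqref{eq:metric}. By \eqref{eq:sg} its curvature is $-1$. The coordinate curves are parametrised by arc length, and their geodesic curvatures are $-\omega_u$ and $\omega_v$. In particular, the rays are geodesics.

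We start with $2n$ plain sectors placed around a point, with alternating orientations, and glue them along rays of the same name. Then we repeat the following operation for every sector already present and every $i\in\bZ$.
\begin{itemize}
\item We attach the sector of the pair $(\varphi_i,\psi_i)$ along the edges $p_{i+1}q_i$ and $p_iq_i$, with the same orientation.
\item Two new rays now start at $p_i$. They are the $v$-ray of the sector of $(\varphi_{i-1},\psi_{i-1})$ and the $u$-ray of the sector of $(\varphi_i,\psi_i)$. Between them we insert a plain sector with the opposite orientation.
\end{itemize}
Let $X$ be the oriented surface obtained from all the parts $\Omega^-$.

We claim that $X$ is a hyperbolic surface. The seams are rays, edges and jump lines. Along an edge or a jump line, the values of $\omega$ on the two sides differ by a constant. So in all cases the lengths and the geodesic curvatures agree.

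It remains to check the angles at the vertices. At $p_i$ the old sector has the angle $2\pi-\theta(\mu_i+\nu_i-1)$, and the three new ones have the angles $\theta(\nu_i-1)$, $\theta$ and $\theta(\mu_i-1)$. At $q_i$ the old sector has the angle $\theta(\mu_{i+1}+\nu_i+1)$, and the new one has the angle
\[
\big(\pi-\theta(\nu_i+1)\big)+\theta+\big(\pi-\theta(\mu_{i+1}+1)\big).
\]
In both cases the sum is $2\pi$. The same holds at a point where a jump line crosses an edge, since the jump has the same size on both sides of the edge. A curve in $\bH^2$ is determined up to a motion by its geodesic curvature. Therefore the local isometries of the pieces into $\bH^2$ fit together, which proves the claim.

Next we show that $X$ is complete. There is a continuous function $t\geq0$ on $X$ which equals $u+v$ plus a constant on each sector. It is Lipschitz, because $\omega\leq\pi/3$. Let $\tau$ be the minimum of $t$ on a given sector, and let $p=(u,v)$ be one of its points $p_i$. By Lemma \ref{lem:stair}(iv) and \eqref{eq:volterra},
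\[
3\leq W\big(u(v-b)_++(u-a)_+v\big)\leq\tfrac12W\,(t(p)-\tau)^2.
\]
On each newly attached sector, the minimum of $t$ is attained at one of the points $p_i$. Hence this minimum grows by at least $\sqrt{6/W}$ in each generation. By Lemma \ref{lem:stair}(i), only finitely many $p_i$ in each sector satisfy $t(p_i)\leq T$. Thus $\{t\leq T\}$ is compact for every $T$, and $X$ is complete. Consequently its universal covering is $\bH^2$.

Define $S$ on the smooth pieces by $S\partial_u=J\partial_u$ and $S\partial_v=-J\partial_v$, where $J$ is given by the orientation of $X$. This tensor is symmetric and $\det S=-1$. For the metric \eqref{eq:metric} we have $\nabla_{\partial_u}\partial_v=\nabla_{\partial_v}\partial_u=0$, so $S$ satisfies the Codazzi equation on each piece.

Every seam is a $u$-curve on both sides or a $v$-curve on both sides. Hence $S$ takes the same value on its tangent vector from both sides, and the Codazzi equation holds across the seams in the sense of distributions. By \eqref{eq:Snorm}, $|S|\leq2/\sin\theta$. We lift $S$ to $\bH^2$, restrict it to $B_R$ and apply Theorem \ref{thm:mardare}.
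\end{proof}

\subsection{The energy gap and the singular set}\label{subsec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
For $f\in\cI_R$ we have $|df|^2=2$ and $|\nabla^2f|=|S_f|$. Hence a minimising sequence is bounded in $W^{2,2}$ after translations. Its weak limit belongs to $\cI_R$, because the first derivatives converge strongly along a subsequence. By lower semicontinuity this limit is a minimiser. The bounds in (i) follow from \eqref{eq:trivial} and Proposition \ref{prop:upper}.

The assertion (ii) is Theorem \ref{thm:local} with $B_\rho(x)=B_R$, and (iii) is \eqref{eq:rev}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:distr}]
By Theorem \ref{thm:local} and Fubini's theorem,
\[
c\rho^{-C}e^{2\rho}\,|G_\rho(f)|\leq\int_{G_\rho(f)}\int_{B_3(x)}|S|^2\,dA\,dA(x)\leq|B_3|\,E(f).
\]
This is \eqref{eq:distr}. For a minimiser we have $E(f)\leq Ce^R\leq Ce^\rho|B_{R-\rho}|$, which gives the second inequality.

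Fix $\rho$, independent of $R$, so large that $|G_\rho(f)|\leq\frac12|B_{R-\rho}|$. Take a maximal subset of $\Sigma(f)$ whose points are at mutual distances at least $1$. The discs of radius $\rho+1$ centred at these points cover $B_{R-\rho}\setminus G_\rho(f)$. Hence the number of the points is at least $|B_{R-\rho}|/(2|B_{\rho+1}|)\geq ce^R$.
\end{proof}

\begin{Remark}
We have not determined the power of $R$ in the infimum over smooth immersions. Nor do we prove any regularity of minimisers. Theorem \ref{thm:distr} shows that a minimiser has no asymptotic chart at many points, but it does not assert that these points are isolated branch points.
\end{Remark}

\section{Illustration}\label{sec:ill}

We now apply the above estimates to some classes of immersions and energies that appear in the literature.

\medskip
\noindent\textbf{Example 1.}
Suppose that $R\geq6$ and that $f\in\cI_R$ has at most $k$ singular points, where $k\geq1$. Then
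\begin{equation}\label{eq:trade}
E(f)\geq cR^{-C}e^{3R/2}k^{-1/2}.
\end{equation}
Indeed, put $\rho=\frac12(R-\log(2\pi k))$. If $\rho<6$, then \eqref{eq:trade} follows from \eqref{eq:trivial}. Otherwise $k|B_\rho|\leq\frac12|B_{R-\rho}|$. Hence $|G_\rho(f)|\geq\frac12e^{R-\rho}$, and we apply \eqref{eq:distr}.

The periodic Amsler surfaces of \cite{GV} have a single branch point, at the centre. By \eqref{eq:trade} their energy is at least $cR^{-C}e^{3R/2}$, whatever the order of this point. So they are not minimisers on large discs.

\medskip
\noindent\textbf{Example 2.}
Consider the energy $\int_{B_R}|S|^q\,dA$ on $\cI_R$, where $1<q<\infty$. By \eqref{eq:trivial} and Proposition \ref{prop:upper}, its infimum is comparable with $e^R$. By Theorem \ref{thm:local}, H\"older's inequality and Subsection \ref{subsec:rev}, its infimum over $C^2$ immersions is $e^{qR+O(\log R)}$. Therefore the Lavrentiev phenomenon occurs on large discs for every $q>1$.

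\medskip
\noindent\textbf{Example 3.}
In the plate theory of \cite{LP}, the density $|S|^2$ is replaced by a positive definite quadratic form in $S$ which depends on the material. Suppose that this form lies between $\Lambda^{-1}|S|^2$ and $\Lambda|S|^2$. Then every minimiser satisfies $E(f)\leq C\Lambda^2e^R$. Hence the energy gap and the conclusions of Theorem \ref{thm:distr} hold for this functional too, with constants depending on $\Lambda$.

\section{Appendix}\label{sec:app}

Here we gather the facts about surfaces of low regularity that were used above.

\subsection{The Gauss and sine-Gordon equations}

Let $f\in\cI_R$, and let $e_1,e_2$ be the image under $df$ of a smooth, positively oriented orthonormal frame on $B_R$. Then $e_1,e_2,N\in W^{1,2}\cap L^\infty$. The form $\vartheta=de_1\cdot e_2$ is the smooth connection form of the frame, so $d\vartheta=dA$. Differentiating the product $de_1\cdot e_2$ in the sense of distributions, we get $d\vartheta=-\det S\,dA$. Hence $\det S=-1$ almost everywhere.

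\begin{Fact}\label{fact:sg}
In a positively oriented asymptotic chart, $\omega_{uv}=\sin\omega$ in the sense of distributions.
\end{Fact}

\begin{proof}
By \eqref{eq:net} we have $f_u=N_u\times N$ and $f_v=-N_v\times N$. Since $N$ is Lipschitz,
\[
2f_{uv}=(N_u\times N)_v-(N_v\times N)_u=2N_u\times N_v.
\]
Thus $f_{uv}$ is bounded and normal to the surface. The fields $e_1,e_2$ are Lipschitz in the chart. Put
\[
\zeta=f_u\cdot e_1+i\,f_u\cdot e_2,\qquad\eta=f_v\cdot e_1+i\,f_v\cdot e_2.
\]
Then $\zeta_v=-i\vartheta(\partial_v)\zeta$, $\eta_u=-i\vartheta(\partial_u)\eta$ and $e^{i\omega}=\eta/\zeta$.

We integrate these equations along the sides of a coordinate rectangle and apply Stokes' theorem. For almost every rectangle, the alternating sum of the values of $\omega$ at its vertices equals its hyperbolic area modulo $2\pi$.

The chart is bi-Lipschitz, so $\omega\in[\varepsilon,\pi-\varepsilon]$ for some $\varepsilon>0$. The alternating sum therefore has absolute value at most $2\pi-4\varepsilon$. For rectangles of area less than $4\varepsilon$ the congruence is consequently an equality, and the assertion follows.
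\end{proof}

\subsection{The fundamental theorem of surface theory}

The following is a special case of a theorem of Mardare \cite{Mar}.

\begin{Theorem}\label{thm:mardare}
Let $U\subset\bR^2$ be a simply connected domain with a smooth Riemannian metric, and let $S$ be a locally bounded symmetric tensor field on $U$. Assume that $\det S$ equals the Gauss curvature almost everywhere and that $S$ satisfies the Codazzi equation in the sense of distributions. Then there is an isometric immersion $f\in W^{2,\infty}_{\mathrm{loc}}(U,\bR^3)$ with shape operator $S$.
\end{Theorem}

\begin{thebibliography}{99}

\bibitem{DKM} G. Derfner, R. Kupferman, C. Maor, \emph{Branch points and non-density for finite-bending isometric immersions of hyperbolic surfaces}, arXiv:2608.10550.

\bibitem{Ef} N. V. Efimov, \emph{Generation of singularities on surfaces of negative curvature}, Mat. Sb. 64 (1964), 286--320.

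\bibitem{Peak} \emph{Exponential growth of peak curvature for $C^2$ isometric immersions of hyperbolic disks}, arXiv:2612.40212.

\bibitem{GSSV} J. Gemmer, E. Sharon, T. Shearman, S. C. Venkataramani, \emph{Isometric immersions, energy minimization and self-similar buckling in non-Euclidean elastic sheets}, Europhys. Lett. 114 (2016), 24003.

\bibitem{GV} J. A. Gemmer, S. C. Venkataramani, \emph{Shape selection in non-Euclidean plates}, Phys. D 240 (2011), 1536--1552.

\bibitem{HW} P. Hartman, A. Wintner, \emph{On the asymptotic curves of a surface}, Amer. J. Math. 73 (1951), 149--172.

\bibitem{Haz} J. N. Hazzidakis, \emph{Ueber einige Eigenschaften der Fl\"achen mit constantem Kr\"ummungsmaass}, J. Reine Angew. Math. 88 (1880), 68--73.

\bibitem{Hil} D. Hilbert, \emph{Ueber Fl\"achen von constanter Gaussscher Kr\"ummung}, Trans. Amer. Math. Soc. 2 (1901), 87--99.

\bibitem{Kir} B. Kirchheim, \emph{Rigidity and geometry of microstructures}, Habilitation thesis, University of Leipzig.

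\bibitem{LP} M. Lewicka, M. R. Pakzad, \emph{Scaling laws for non-Euclidean plates and the $W^{2,2}$ isometric immersions of Riemannian metrics}, ESAIM Control Optim. Calc. Var. 17 (2011), 1158--1173.

\bibitem{Mar} S. Mardare, \emph{The fundamental theorem of surface theory for surfaces with little regularity}, J. Elasticity 73 (2003), 251--290.

\bibitem{Roz} E. R. Rozendorn, \emph{Surfaces of negative curvature}, in: Geometry III, Encyclopaedia Math. Sci. 48, Springer, Berlin, 1992.

\bibitem{SV} T. L. Shearman, S. C. Venkataramani, \emph{Distributed branch points and the shape of elastic surfaces with constant negative curvature}, J. Nonlinear Sci. 31 (2021), article 13; arXiv:2006.14461.

\end{thebibliography}

\end{document}
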